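\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Critical BPRE with immigration: general offspring laws]{Critical branching processes in random environment with immigration: survival of a single family for general offspring laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA_i(n)$ be the event that, in a critical branching process with immigration in an i.i.d. random environment, the immigrants of generation $i$ are the only ones with descendants at time $n$. Smadi and Vatutin found the asymptotics of $\bP(\cA_i(n))$ for geometric offspring laws, one immigrant per generation and an associated random walk with exponential moments. We treat general offspring laws, possibly of infinite variance, random immigration depending on the environment, and non-lattice walks attracted to a stable law with positivity parameter $\rho\in(0,1)$. Up to slowly varying factors, $\bP(\cA_i(n))$ is of order $(i+1)^{-\rho}(n-i)^{-1-\rho}$, uniformly in $0\le i<n$. Under one more condition, which is automatic for walks of finite variance, we obtain exact asymptotics in all regimes. The results extend to any fixed number of surviving families.
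\end{abstract}

\maketitle

\section{Introduction and main result}

We study a population which evolves in a random environment and receives immigrants in every generation. Denote by $\Delta$ the Polish space of probability measures on $\N_0:=\{0,1,2,\ldots\}$ with the total variation metric. We use the same letter for a measure and for its generating function. Let $(F,G)$ be a random element of $\Delta\times\Delta$, whose components may be dependent. The environment is a sequence $\mathcal{E}=\{(F_n,G_n),n\in\N_0\}$ of independent copies of $(F,G)$. Given $\mathcal{E}$, let $\xi_{nk}$ and $I_n$ be independent random variables with laws $F_n$ and $G_n$, respectively. The branching process with immigration in random environment (BPIRE) is defined by
\[
Y_0:=I_0,\qquad Y_n^-:=\xi_{n1}+\ldots+\xi_{nY_{n-1}},\qquad Y_n:=Y_n^-+I_n,\quad n\ge1 .
\]
We write $(F,G,I)$ for a generic copy of $(F_n,G_n,I_n)$.

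For $0\le i<n$, the $(i,n)$-clan consists of the individuals of generation $n$ who descend from the $I_i$ immigrants of generation $i$. Let $\cA_{i_1,\ldots,i_\ell}(n)$ be the event that the nonempty clans at time $n$ are exactly those with indices $i_1<\ldots<i_\ell$. Thus $\cA_i(n)$ means that a single family survives and that it was founded at time $i$.

Assume that the mean $m(F)$ of $F$ lies in $(0,\infty)$ a.s. Put $X:=\log m(F)$ and $X_n:=\log m(F_n)$, and introduce the associated random walk $S_0:=0$, $S_n:=X_1+\ldots+X_n$.

The events $\cA_i(n)$ were introduced by Smadi and Vatutin \cite{SV21}. They assumed that $I\equiv1$, that $F$ is a.s. geometric, and that $X$ is non-degenerate with $\bE X=0$ and $\bE[e^X+e^{-X}]<\infty$. They proved that $\bP(\cA_i(n))$ is equivalent to a constant multiple of $n^{-3/2}$ for fixed $i$, and of $n^{-1/2}$ for fixed $n-i$. If $X$ has a density, it is equivalent to a multiple of $i^{-1/2}(n-i)^{-3/2}$ as $\min(i,n-i)\to\infty$. Their theorem is restated in \cite{VS22} for non-lattice $X$, with a continuous law in the third regime, and the size of the surviving family is found there. The subcritical case is treated in \cite{VD20}, and life periods under more general immigration in \cite{DLVZ20}. All these papers rely on explicit formulas for compositions of geometric generating functions. For general offspring laws a functional limit theorem for the population size is available \cite{Af21}, but we know of no result on $\bP(\cA_i(n))$.

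Our assumptions are as follows. Set
\[
\tau:=\min\{k\ge1:S_k>0\},\qquad p_n:=\bP(\tau>n)\quad(n\ge0),\qquad b_n:=p_n/n\quad(n\ge1).
\]

\noindent\textbf{Hypothesis B1.} The law of $X$ is non-lattice, that is, not concentrated on an arithmetic progression. There are $c_n>0$ such that $S_n/c_n$ converges in law to a strictly stable variable $Z$ with index $\alpha\in(0,2]$ and $\rho:=\bP(Z>0)\in(0,1)$.
\medskip

Then $p_n$ is regularly varying with index $-\rho$. If $\bE X=0$ and $\bE X^2\in(0,\infty)$, then $\rho=1/2$ and $\sqrt n\,p_n$ has a positive finite limit.
\medskip

\noindent\textbf{Hypothesis B2.} We have $\bP(I\ge1,F(0)>0)>0$. There are $\delta\in(0,1]$, $a\in\N$ and $\beta>\alpha$ such that
\[
\bE(\log^+\zeta)^{\beta}<\infty,\qquad \bE(\log^+I)^{\beta/(1-\rho)}<\infty,\qquad\text{where }\ \zeta:=\sum_{k\ge a}\Big(\frac{k}{m(F)}\Big)^{1+\delta}F(\{k\}).
\]
If $\bE X^2<\infty$, the value $\beta=2$ is also allowed.
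\medskip

For $\delta=1$ and $\beta>\alpha$ the condition on $\zeta$ is the standard one of \cite{AGKV}. It holds for geometric and Poisson laws, where $\zeta\le4$ for $a=2$, and for laws with uniformly bounded support. Taking $\delta<1$ admits offspring laws of infinite variance.
\medskip

\noindent\textbf{Hypothesis B3.} At least one of the following holds:

(a) $\bE S_\tau<\infty$;

(b) a version of the conditional law of $F(1-e^{-y})$ given $X=x$ converges weakly, as $\min(y,x-y)\to\infty$, to a probability measure on $[0,1)$.
\medskip

Under B1, condition (a) holds whenever $\bE X^2<\infty$. Condition (b) holds for geometric and Poisson offspring, whatever the law of $X$, since $F(1-e^{-y})$ then equals $(1+e^{x-y})^{-1}$ or $\exp(-e^{x-y})$.

\begin{theorem}\label{T_main}
Let Hypotheses B1--B2 hold. There is $C\in(0,\infty)$ such that
\begin{equation}\label{order}
C^{-1}p_i\,b_{n-i}\le\bP(\cA_i(n))\le C\,p_i\,b_{n-i},\qquad 0\le i<n .
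\end{equation}
Moreover,

1) if $i=0$, or if $i$ is fixed and Hypothesis B3 holds, then
\[
\lim_{n\to\infty}\bP(\cA_i(n))/b_n=w_i\in(0,\infty);
\]

2) for every fixed $N\ge1$,
\[
\lim_{n\to\infty}\bP(\cA_{n-N}(n))/p_n=r_N\in(0,\infty);
\]

3) if Hypothesis B3 holds, then
\[
\lim_{\min(i,n-i)\to\infty}\frac{\bP(\cA_i(n))}{p_i\,b_{n-i}}=\lim_{i\to\infty}\frac{w_i}{p_i}=\lim_{N\to\infty}\frac{r_N}{b_N}=K\in(0,\infty).
\]
\end{theorem}

In particular, the three asymptotics of \cite{SV21} hold for every non-lattice $X$ with zero mean and finite variance, provided that $\bE(\log^+\zeta)^2+\bE(\log^+I)^4<\infty$ and $\bP(I\ge1,F(0)>0)>0$. Geometric offspring, exponential moments and continuity of the law of $X$ are all unnecessary. The proof of point 2) does not use the non-lattice condition either.

The method also handles several families.

\begin{theorem}\label{T_several}
Let Hypotheses B1--B2 hold and fix $\ell\ge1$. For $0\le i_1<\ldots<i_\ell<i_{\ell+1}:=n$ put $g_0:=i_1$ and $g_r:=i_{r+1}-i_r$, $1\le r\le\ell$. Then the ratio
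\begin{equation}\label{ratio}
\frac{\bP(\cA_{i_1,\ldots,i_\ell}(n))}{p_{g_0}b_{g_1}\cdots b_{g_\ell}}
\end{equation}
is bounded away from $0$ and $\infty$. Under Hypothesis B3 it converges whenever each of $g_0,\ldots,g_\ell$ is either fixed or tends to infinity. If all of them tend to infinity, the limit is $K_0K_1^\ell$, where $K_0,K_1\in(0,\infty)$ do not depend on $\ell$.
\end{theorem}

\begin{corollary}\label{C_age}
Under Hypotheses B1--B2, $\sum_Nr_N<\infty$, and the probability that exactly one clan is nonempty at time $n$ is equivalent to $p_n\sum_Nr_N$. Given this event, the age of the surviving clan converges in distribution to the law with weights $r_N/\sum_kr_k$, $N\ge1$.
\end{corollary}

We do not treat $\rho\in\{0,1\}$ or, apart from point 2), lattice walks. We also do not claim that Hypothesis B3 is necessary for the existence of the limits.

Here is an informal explanation of \eqref{order}. Look backwards from time $n$, and record minus the logarithm of the probability, given the environment, that an individual living $k$ generations earlier has descendants at time $n$. This is a Markov chain in $k$ which resembles the walk $-S$ reflected at zero. Surviving clans appear when the chain is close to zero. So $\cA_i(n)$ requires an excursion of length $n-i$, which has probability of order $b_{n-i}$, followed by an excursion longer than $i$, which has probability of order $p_i$. In \cite{SV21} the exponent $3/2$ comes from the expectation $\bE[e^{S_n};\tau>n]$ and its dual, whose exponent in the stable case is $1+1/\alpha$. When $\alpha\rho<1$ the correct exponent $1+\rho$ is smaller. The first excursion then ends with a big jump, that is, with one exceptionally favourable generation, and B3(b) describes reproduction in such a generation. A similar effect, with a catastrophic generation, was found in \cite{VW10} for the extinction time of processes without immigration; see also \cite{BDKV}.

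The main step is a local theorem for this chain (Lemma \ref{L_local}). It is an analogue of the local theorems for first passage times of random walks due to Vatutin and Wachtel \cite{VW09} and Doney \cite{Don12}. Their proofs use duality, which is not available for our chain. We use instead a monotonicity property of its kernel, Stone's local limit theorem and a Tauberian argument. The decomposition at ladder epochs and the change of measure in Section \ref{sec_N} follow \cite{GK01,AGKV}.

The paper is arranged as follows. Section \ref{sec_aux} introduces the chain and collects preliminary estimates. Points 2), 1) and 3) of Theorem \ref{T_main} are treated in Sections \ref{sec_N}, \ref{sec_i} and \ref{sec_mid}, respectively. The two-sided bounds, which also give the positivity of the limits in points 1) and 3), are proved in Section \ref{sec_bounds}.

Hypotheses B1--B2 are in force from now on. The letter $C$ stands for positive constants whose values may change, $\|\cdot\|$ is the supremum norm, and $x^\pm:=\max(\pm x,0)$.

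\section{Auxiliary results}\label{sec_aux}

\subsection{A marked Markov chain}
For $y\ge0$ put
\[
\Phi(y):=-\log\big(1-F(1-e^{-y})\big),
\]
and define $\Phi_k$ in the same way from $F_k$. The function $\Phi$ is continuous, nonnegative, and positive on $(0,\infty)$. By convexity, $(1-F(s))/(1-s)$ is nondecreasing and at most $m(F)$. Hence
\begin{equation}\label{mono}
\Phi(y)\ \text{ and }\ y-\Phi(y)\ \text{ are nondecreasing},\qquad \Phi(y)\ge y-X .
\end{equation}
Under $\bP_y$ we set
\[
y_0:=y,\qquad y_k:=\Phi_k(y_{k-1}),\qquad z_k:=y-S_k,
\]
so that $y_k\ge z_k$. Given the environment, we mark the steps $k\ge1$ independently, step $k$ with probability $1-G_k(1-e^{-y_{k-1}})$. The marks do not affect the sequence $(y_k)$. Let $T$ be the first marked step. Introduce the operators
\[
\cP f(y):=\bE\big[G(1-e^{-y})f(\Phi(y))\big],\qquad
\cB f(y):=\bE\big[(1-G(1-e^{-y}))f(\Phi(y))\big],
\]
together with $\cG:=\sum_{n\ge0}\cP^n$ and $Q_n:=\cP^{n-1}\cB$. Then
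\[
u_n(y):=\bP_y(T>n)=\cP^n1(y),\qquad Q_nf(y)=\bE_y[f(y_T);T=n].
\]
The functions $u_n$ are continuous and nondecreasing. The function $\kappa(y):=\cB1(y)=\bP_y(T=1)$ is positive and nonincreasing.

Let $\cM$ be the class of functions $\psi:[0,\infty)\to[0,\infty)$ for which $e^y\psi(y)$ is nondecreasing, and let $\Gamma:=\{g\in\cM:g\le1\}$. Writing $e^yg(\Phi(y))=e^{y-\Phi(y)}e^{\Phi(y)}g(\Phi(y))$, and using \eqref{mono} and the convexity of $G$, we obtain
\begin{equation}\label{cone}
\cP\Gamma\subset\Gamma,\qquad \cB f\in\cM\ \text{ if $f\ge0$ is nondecreasing and $\cB f$ is finite}.
\end{equation}

\begin{lemma}\label{L_repr}
Let $\pi$ be the law of $\Phi(0)$. In the notation of Theorem \ref{T_several},
\[
\bP(\cA_{i_1,\ldots,i_\ell}(n))=\pi\big(Q_{g_\ell}\cdots Q_{g_1}u_{g_0}\big).
\]
In particular, $\bP(\cA_i(n))=\pi(Q_{n-i}u_i)$.
\end{lemma}

\begin{proof}
Put $F_{i,n}:=F_{i+1}\circ\cdots\circ F_n$. Given $\mathcal{E}$, the clans are independent, and the $(i,n)$-clan is empty with probability $G_i(F_{i,n}(0))$. Start the chain at $y_0=\Phi_n(0)$ and use $(F_{n-k},G_{n-k})$ at step $k$, for $1\le k\le n$. By induction, $1-e^{-y_{k-1}}=F_{n-k,n}(0)$. So the conditional probability that the $(n-k,n)$-clan is nonempty is the probability of marking step $k$. The reversed environment is again i.i.d., and the claim follows from the Markov property at the steps $n-i_\ell<\ldots<n-i_1$.
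\end{proof}

The next inequality replaces the explicit formulas of the geometric case. It is a version, for moments of order $1+\delta$, of the classical bounds in \cite{Ag75,GK01}. Put
\[
\Lambda:=\delta^{-1}\log(1+4\zeta),\qquad D:=X^-+\Lambda+\delta^{-1}\log(4a+2),
\]
and let $\Lambda_k$ be the value of $\Lambda$ for $F_k$.

\begin{lemma}\label{L_affine}
For all $y\ge0$,
\[
e^{\delta\Phi(y)}\le e^{-\delta X}(e^{\delta y}+4a)+e^{\delta\Lambda}.
\]
Consequently, $\Phi(y)\le y+D$ and
\begin{equation}\label{iter}
1\le e^{\delta(y_n-z_n)}\le1+\sum_{k=1}^n\big(4a\,e^{-\delta z_{k-1}}+e^{\delta(\Lambda_k-z_k)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $q=e^{-y}$. We have $1-(1-q)^k\ge kq-(kq)^{1+\delta}$. This is trivial if $kq\ge1$, and follows from $(1-q)^k\le1-kq+(kq)^2$ otherwise. Summing separately over $k<a$ and $k\ge a$, we get
\[
1-F(1-q)\ge e^{X-y}(1-We^{-\delta y}),\qquad W:=a+\zeta e^{\delta X}.
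\]
If $e^{\delta y}\ge2W$, this gives $e^{\delta\Phi(y)}\le e^{\delta(y-X)}(1+2We^{-\delta y})=e^{-\delta X}(e^{\delta y}+2W)$. If $e^{\delta y}<2W$, monotonicity of $\Phi$ and the previous case give $e^{\delta\Phi(y)}\le4We^{-\delta X}$. This proves the first inequality, and the bound $\Phi(y)\le y+D$ follows. Applying the first inequality at step $k$, multiplying by $e^{-\delta z_k}$ and summing over $k$, we obtain \eqref{iter}.
\end{proof}

\subsection{Some facts on the associated random walk}
Let $0=\tau_0<\tau_1=\tau<\tau_2<\ldots$ be the strict ascending ladder epochs of $S$. Define
\[
V(x):=\sum_{r\ge0}\bP(S_{\tau_r}\le x),\qquad U(x):=\sum_{k\ge0}\bP(-S_k\le x,\ \tau>k).
\]
The same letters denote the corresponding measures. By duality $U$, like $V$, is a renewal function. Both vanish on $(-\infty,0)$, are subadditive on $[0,\infty)$, and are $O(1+x)$. Also $V(0)=1$, and the $V$-measure of an interval of length $t$ is at most $V(t)$.

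Under B1, $V$ and $U$ are regularly varying with indices $\alpha\rho$ and $\alpha(1-\rho)$, and $V(c_n)p_n$ has a positive finite limit; see \cite[Section 3]{Don12}. Moreover, $\bE|X|^t<\infty$ for $0<t<\alpha$. We fix $\gamma\in(\alpha,\beta)$ if $\bE X^2=\infty$, and $\gamma:=2$ otherwise. Then $V(x)U(x)\le C(1+x)^\gamma$.

For $y\ge A\ge0$ put
\[
\sigma_A:=\min\{k\ge0:z_k<A\},\qquad \mu_{y,A}(\cdot):=\sum_{k\ge0}\bP_y(z_k\in\cdot,\ k<\sigma_A).
\]
Decomposing at the last ladder epoch not exceeding $k$, we see that $\mu_{y,A}$ is the image of $1\{u\le y-A\}V(du)U(dv)$ under the map $(u,v)\mapsto y-u+v$. Therefore
\begin{equation}\label{green}
\mu_{y,A}([s,s+t])\le V(t)U(s+t),\qquad s\in\mathbb{R},\ t\ge0 .
\end{equation}
In particular, $\mu_{y,A}([0,z])\le C(1+z)^\gamma$.

For $A,z\ge0$ set
\[
\omega_A(z):=\bE\big[\min(1,Ie^{-z})V(z+D);\ z+D\ge A\big].
\]
Since $1-G(1-q)\le\bE[\min(1,Iq)\,|\,F,G]$, we have
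\begin{equation}\label{dom}
\kappa1_{[A,\infty)}\le\omega_A,\qquad \cB(V1_{[A,\infty)})\le\omega_A .
\end{equation}

\begin{lemma}\label{L_mom}
We have $\bE V(D)<\infty$ and $\bE[V(2\Lambda)U(2\Lambda+X^+)]<\infty$. Further, there are finite numbers $\epsilon_A$, $A\ge0$, which tend to $0$ as $A\to\infty$ and have the following property. If a measure $\mu$ on $[0,\infty)$ satisfies $\mu([0,z])\le C_0(1+z)^\gamma$ for all $z$, then $\int\omega_A\,d\mu\le C_0\epsilon_A$.
\end{lemma}

\begin{proof}
Let $J:=\log^+I$. Suppose first that $\bE X^2=\infty$. Then $V(2\Lambda)\in L^p$ for some $p>1/\rho$, and $U(2\Lambda+X^+)\in L^q$ for all $q<1/(1-\rho)$. Likewise, $(1+J)^\gamma\in L^p$ for some $p>1/(1-\rho)$, and $V(J+D)\in L^q$ for all $q<1/\rho$. If $\bE X^2<\infty$, these four variables are in $L^2$. In both cases H\"older's inequality gives the first two claims, as well as $\bE[(1+J)^\gamma V(J+D)]<\infty$.

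Now split $[0,\infty)$ into $[0,J+1)$ and the intervals $[J+k,J+k+1)$, $k\ge1$. This shows that $\int\omega_A\,d\mu\le C_0\epsilon_A$ with
\[
\epsilon_A:=\bE\sum_{k\ge0}e^{-k}(2+J+k)^\gamma\,V(J+k+1+D)\,1\{J+k+1+D\ge A\}.
\]
By subadditivity the series is at most $C(1+J)^\gamma V(J+D)$. Dominated convergence completes the proof.
\end{proof}

Since $\Phi(0)\le D$, we also have $\pi(V)<\infty$.

\section{The case $i=n-N$}\label{sec_N}

We first show that a mark appears after a number of ladder epochs with finite mean.

\begin{lemma}\label{L_ladder}
For all $y\ge0$ we have $\sum_{r\ge0}\bP_y(T>\tau_r)\le CV(y)$. In particular, $T<\infty$ a.s.
\end{lemma}

\begin{proof}
The function $\bar V(y):=\int_y^{y+1}V(u)\,du$ is nondecreasing and Lipschitz on $\mathbb{R}$, and $V\le\bar V\le CV$ on $[0,\infty)$. The renewal equation for $V$ gives
\begin{equation}\label{ren}
\bE_y\bar V(z_\tau)=\bar V(y)-1,\qquad y\ge0 .
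\end{equation}
For $0\le k\le\tau$ we have $S_k-S_\tau\le-S_k^-$. So \eqref{iter} yields $e^{\delta y_\tau}\le e^{\delta z_\tau}+\Xi$, where
\[
\Xi:=(4a+e^{\delta\Lambda^*})\sum_{k=0}^{\tau}e^{-\delta S_k^-/2},\qquad
\Lambda^*:=\max_{1\le k\le\tau}(\Lambda_k-S_k^-/2)^+ .
\]
The variable $\Xi$ does not depend on $y$. The sum in its definition has mean $1+\int e^{-\delta x/2}U(dx)<\infty$. By Lemma \ref{L_mom},
\[
\bE V(\Lambda^*)\le1+\sum_{k\ge1}\bE\big[V(\Lambda_k);\ \tau>k-1,\ -S_{k-1}\le2\Lambda_k+X_k\big]
\le1+\bE[V(\Lambda)U(2\Lambda+X^+)]<\infty .
\]
Hence $\Theta:=\delta^{-1}\log(1+\Xi)$ satisfies $\bE V(\Theta)<\infty$.

Since $z_\tau\le y_\tau\le z_\tau^++\Theta$, subadditivity gives
\[
0\le\bar V(y_\tau)-\bar V(z_\tau)\le V(\Theta)+\bar V(0).
\]
For a fixed environment, $y_\tau-z_\tau\le\delta^{-1}\log(1+\Xi e^{-\delta z_\tau})\to0$ as $y\to\infty$. Thus, by \eqref{ren}, the Lipschitz property and dominated convergence, there is $A$ such that
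\[
\bE_y\bar V(y_\tau)\le\bar V(y)-\tfrac12\quad(y\ge A),\qquad \bE_y\bar V(y_\tau)\le\bar V(y)+C\quad(y<A).
\]
For $y<A$ we also have $\bP_y(T>\tau)\le1-\kappa(A)$. So, for a large enough constant $L$,
\[
\bE_y\big[\bar V(y_\tau)+L;\ T>\tau\big]\le\bar V(y)+L-\tfrac12,\qquad y\ge0 .
\]
Iterating this inequality by the strong Markov property, we obtain $\sum_r\bP_y(T>\tau_r)\le2(\bar V(y)+L)$.
\end{proof}

Let $\bP^+$ be the measure with density $V(-S_n)1\{\tau>n\}$ with respect to $\bP$ on the $\sigma$-field generated by the first $n$ steps of the environment. We use Lemma 2.5 of \cite{AGKV}, applied to $-S$: if $(O_n)$ is a uniformly bounded adapted sequence converging $\bP^+$-a.s. to $O_\infty$, then $\bE[O_n\,|\,\tau>n]\to\bE^+O_\infty$. This result needs only Spitzer's condition, which follows from B1.

\begin{lemma}\label{L_tail}
We have $u_n(y)\le CV(y)p_n$ for all $n\ge0$ and $y\ge0$. Moreover, $u_n/p_n\to H$ locally uniformly on $[0,\infty)$, where $H$ is continuous, nondecreasing, and positive on $(0,\infty)$.
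\end{lemma}

\begin{proof}
Put $v_n(y):=\bP_y(T>n,\tau>n)\le p_n$. By the result just quoted,
\[
\frac{v_n(y)}{p_n}\to h(y):=\bE_y^+\prod_{k\ge1}G_k(1-e^{-y_{k-1}}).
\]
Here $y_{k-1}\ge-S_{k-1}\ge0$. As $-S_k\le-S_{k-1}+X_k^-$, Lemma \ref{L_mom} gives
\[
\bE^+\sum_{k\ge1}\big(1-G_k(1-e^{S_{k-1}})\big)\le\int\omega_0\,dU<\infty .
\]
So, $\bP^+$-a.s., the infinite product converges uniformly in $y\ge0$. For $y>0$ none of its factors vanishes. Hence $h$ is continuous, and positive on $(0,\infty)$.

Decomposing at the last ladder epoch not exceeding $k$, we have
\[
\sum_{k<n}u_k(y)=\sum_{r\ge0}\bE_y\Big[\sum_{k<n-\tau_r}v_k(y_{\tau_r});\ T>\tau_r\Big].
\]
Divide both sides by $\Sigma_n:=\sum_{k<n}p_k\sim np_n/(1-\rho)$. The inner sum divided by $\Sigma_n$ is at most $1$ and converges a.s. to $h(y_{\tau_r})$. By Lemma \ref{L_ladder} and dominated convergence,
\[
\frac1{\Sigma_n}\sum_{k<n}u_k(y)\le CV(y),\qquad
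\frac1{\Sigma_n}\sum_{k<n}u_k(y)\to H(y):=\sum_{r\ge0}\bE_y[h(y_{\tau_r});T>\tau_r].
\]
Since $u_n(y)$ is nonincreasing in $n$, the first relation gives the stated bound. The second gives $u_n(y)/p_n\to H(y)$ by the monotone density theorem \cite[Section 1.7]{BGT}.

Clearly $H\ge h$. The terms of the series defining $H$ are continuous in $y$, and on $[0,A]$ they are bounded by the summable sequence $\bP_A(T>\tau_r)$. So $H$ is continuous. Finally, monotone functions which converge pointwise to a continuous limit converge locally uniformly.
\end{proof}

For geometric offspring and $I\equiv1$, $u_n$ is the mean of an exponential functional of $S$, and its asymptotics can also be read from \cite{GL01,Xu23}.

\begin{proof}[Proof of point 2) of Theorem \ref{T_main}]
By Lemma \ref{L_affine}, $Q_NV(y)\le V(y)+N\,\bE V(D)$, so $\pi(Q_NV)<\infty$. Lemmas \ref{L_repr} and \ref{L_tail} and dominated convergence give
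\[
\frac{\bP(\cA_{n-N}(n))}{p_n}=\pi\Big(Q_N\frac{u_{n-N}}{p_n}\Big)\to\pi(Q_NH)=:r_N<\infty .
\]
By B2, $\pi((0,\infty))>0$. If $y>0$, then all $y_k$ are positive, so that $\bP_y(T=N)>0$ and $H(y_N)>0$. Thus $r_N>0$.
\end{proof}

\section{The case of fixed $i$}\label{sec_i}

\subsection{The chain away from the origin}
At high levels there are no marks and the chain follows the walk.

\begin{lemma}\label{L_far}
For every $d>0$,
\[
\theta(A,d):=\sup_{y\ge A}\bP_y\Big(T\le\sigma_A\ \text{ or }\ \max_{k<\sigma_A}(y_k-z_k)>d\Big)\to0,\qquad A\to\infty .
\]
\end{lemma}

\begin{proof}
Since $\kappa(y_k)\le\kappa(z_k)$ for $k<\sigma_A$, relations \eqref{green} and \eqref{dom} and Lemma \ref{L_mom} give
\[
\bP_y(T\le\sigma_A)\le\int\kappa\,d\mu_{y,A}\le C\epsilon_A .
\]
Let $E$ be the event that $\Lambda_k>z_k/2$ for some $1\le k<\sigma_A$. For such $k$ we have $2\Lambda_k\ge A$ and $z_{k-1}\in[X_k,X_k+2\Lambda_k]$. By \eqref{green},
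\[
\bP_y(E)\le\bE\big[V(2\Lambda)U(2\Lambda+X^+);\ 2\Lambda\ge A\big]\to0 .
\]
Outside $E$, \eqref{iter} shows that, for all $n<\sigma_A$,
\[
e^{\delta(y_n-z_n)}-1\le(4a+1)\sum_{k<\sigma_A}e^{-\delta z_k/2}.
\]
The right-hand side has mean $(4a+1)\int_{[A,\infty)}e^{-\delta z/2}\mu_{y,A}(dz)$. By \eqref{green} this tends to $0$ uniformly in $y$, and Markov's inequality ends the proof.
\end{proof}

The next lemma says that, on the class $\Gamma$, the kernel $\cP^n$ changes little when $n$ changes by $o(n)$.

\begin{lemma}\label{L_smooth}
For every $\eta>0$ there are $\varepsilon>0$ and $n_0$ such that
\[
\|\cP^{n+j}g-\cP^ng\|\le\eta\qquad\text{for all }n\ge n_0,\ 0\le j\le\varepsilon n,\ g\in\Gamma .
\]
\end{lemma}

\begin{proof}
Extend each $g\in\Gamma$ by zero to $(-\infty,0)$. Then
\begin{equation}\label{onesided}
g(z)\le e^{z'-z}g(z'),\qquad-\infty<z\le z'<\infty .
\end{equation}

1) We first show that
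\begin{equation}\label{stone}
\sup_{g\in\Gamma,\,y\in\mathbb{R}}\big|\bE g(y-S_k)-\bE g(y-c_kZ)\big|\to0,\qquad k\to\infty .
\end{equation}
Fix $d>0$. Stone's theorem \cite{St65} states that, under B1, $c_k\bP(S_k\in[x,x+d))=d\,f_Z(x/c_k)+o(1)$ uniformly in $x$, where $f_Z$ is the (uniformly continuous) density of $Z$. Put $J_r:=(rd,(r+1)d]$. For either choice of sign, and uniformly in $y$,
\[
\sum_{r\in\mathbb{Z}}\big|\bP(y-S_k\in J_r)-\bP(y-c_kZ\in J_{r\pm1})\big|\to0 .
\]
Indeed, for fixed $M$ the $O(c_k)$ terms with $|rd-y|\le Mc_k$ are uniformly $o(1/c_k)$, and by tightness the sum of the other terms is small for large $M$. By \eqref{onesided}, $\sup_{J_r}g\le e^{2d}\inf_{J_{r+1}}g$. So each of the two expectations in \eqref{stone} is at most $e^{2d}$ times the other, up to a uniform $o(1)$. As $d$ is arbitrary, \eqref{stone} follows.

2) By Lemma \ref{L_tail}, $\limsup_nu_n(tc_n)\le Ct^{\alpha\rho}$ for $t>0$. Fix $t$ so small that $u_n(tc_n)\le\eta$ for large $n$. For $y\le tc_n$ both $\cP^ng(y)$ and $\cP^{n+j}g(y)$ then lie in $[0,\eta]$.

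3) Let $y>tc_n$. For $d,A>0$, $k\ge1$ and $n$ large, Lemma \ref{L_far} and \eqref{onesided} give
\[
e^{-d}\,\bE g(y-S_k)-R_k\le\cP^kg(y)\le e^d\,\bE g(y+d-S_k)+R_k,
\]
where $R_k:=\theta(A,d)+\bP(\max_{r\le k}S_r>tc_n-A)$. Choose $d$ small, then $A$ large, and then $s\in(0,1)$ small. By the functional limit theorem for $S$, we can do this so that $e^d-1+R_k\le\eta/4$ for all $k\le2sn$ and all large $n$. The laws of $c_kZ$ and $c_kZ-d$ are asymptotically equal in total variation. So \eqref{stone} shows that, for large $n$ and $k:=\lfloor sn\rfloor$,
\[
\big|\cP^{k+j}g(y)-\bE g(y-c_{k+j}Z)\big|\le\eta/3,\qquad0\le j\le k,\ g\in\Gamma .
\]
The sequence $c_n$ is regularly varying and $Z$ has a density. Hence there is $\varepsilon\in(0,s/2)$ such that, for large $n$ and $j\le\varepsilon n$, the expectations of any $[0,1]$-valued function of $c_{k+j}Z$ and of $c_kZ$ differ by at most $\eta/3$. Thus $|\cP^{k+j}g(y)-\cP^kg(y)|\le\eta$ for every $g\in\Gamma$. It remains to apply this to $\cP^{n-k}g$, which belongs to $\Gamma$ by \eqref{cone}.
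\end{proof}

\subsection{A local theorem}

\begin{lemma}\label{L_local}
Let $\psi\in\cM$ and $\|\cG\psi\|<\infty$. Then, with $C$ independent of $\psi$,
\begin{equation}\label{locbound}
\cP^{n-1}\psi(y)\le C\,\|\cG\psi\|\,V(y)\,b_n,\qquad n\ge1,\ y\ge0 .
\end{equation}
If, in addition, $\cG\psi(y)\to\psi_\infty$ as $y\to\infty$, then
\begin{equation}\label{loclim}
\cP^{n-1}\psi/b_n\to\rho\,\psi_\infty H\qquad\text{locally uniformly}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\|\cG\psi\|=1$. The sequence $m_n:=\|\cP^n\psi\|$ is nonincreasing and at most $1$. By \eqref{cone}, $\cP^n\psi\in m_n\Gamma$. Lemma \ref{L_smooth} with $\eta=1/4$ gives
\[
\cP^{2n}\psi\le\cP^{2n+j}\psi+m_n/4,\qquad n\ge n_0,\ 0\le j\le\varepsilon n .
\]
Averaging over $j$, we find that $m_{2n}\le(\varepsilon n)^{-1}+m_n/4$, that is,
\[
2n\,m_{2n}\le2/\varepsilon+n\,m_n/2 .
\]
Therefore $nm_n\le\max(n_0,4/\varepsilon)$ along the sequence $n=2^rn_0$. By monotonicity, $m_n\le C/(n+1)$ for all $n$. Since $\cP^n\psi\le u_{\lfloor n/2\rfloor}\,m_{\lceil n/2\rceil}$, the bound \eqref{locbound} follows from Lemma \ref{L_tail}.

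We turn to \eqref{loclim}. As $T<\infty$ a.s., $\cG\kappa\equiv1$. So \eqref{locbound} applies to $\kappa$, and for each $A$
\[
\bP_y(T>n,\ y_n\le A)\le\cP^n\kappa(y)/\kappa(A)=o(p_n)
\]
locally uniformly in $y$. With Lemma \ref{L_tail} this gives, again locally uniformly,
\begin{equation}\label{integrated}
\sum_{k\ge n}\cP^k\psi(y)=\bE_y[\cG\psi(y_n);T>n]=(\psi_\infty H(y)+o(1))\,p_n .
\end{equation}
Now let $\eta>0$ and $k:=\lfloor n/3\rfloor$, and write
\[
\cP^{n+j}\psi-\cP^n\psi=\cP^k(\cP^{k+j}-\cP^k)\cP^{n-2k}\psi .
\]
By Lemma \ref{L_smooth}, for all sufficiently small $\varepsilon>0$, large $n$ and $j\le\varepsilon n$,
\[
|\cP^{n+j}\psi(y)-\cP^n\psi(y)|\le u_k(y)\,\eta\,m_{n-2k}\le C\eta V(y)b_n .
\]
Average over $0\le j<\lfloor\varepsilon n\rfloor$ and apply \eqref{integrated} at $n$ and at $n+\lfloor\varepsilon n\rfloor$. For every $A$ we obtain
\[
\limsup_{n\to\infty}\ \sup_{y\le A}\Big|\frac{\cP^n\psi(y)}{b_n}-\psi_\infty H(y)\frac{1-(1+\varepsilon)^{-\rho}}{\varepsilon}\Big|\le C\eta V(A).
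\]
Letting $\varepsilon\to0$ and then $\eta\to0$ proves \eqref{loclim}, because $b_{n+1}\sim b_n$.
\end{proof}

Taking $\psi=\kappa$, we get in particular
\begin{equation}\label{Tlocal}
\bP_y(T=n)/b_n\to\rho H(y)\quad\text{locally uniformly},\qquad\bP_y(T=n)\le CV(y)b_n .
\end{equation}

\subsection{The state at the first mark}

\begin{lemma}\label{L_ui}
We have $\sup_y\bE_yV(y_T)<\infty$. Moreover, for all $A,y\ge0$ and $n\ge1$,
\begin{equation}\label{ui}
Q_n(V1_{[A,\infty)})(y)+\bP_y(T=n,\ y_{n-1}\ge A)\le C\epsilon_AV(y)b_n .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{L_tail} and the choice of $\gamma$, for each $z\ge0$ there is an integer $t$ with $1\le t\le C(1+z)^\gamma$ and $u_t(z)\le1/2$. By the Markov property and the monotonicity of $u_t$,
\[
\bP_y(T>k,\ y_k\le z)\le2\,\bP_y(k<T\le k+t).
\]
Summing over $k$ gives $\cG1_{[0,z]}(y)\le2t\le C(1+z)^\gamma$ for all $y$. Hence $\|\cG\omega_A\|\le C\epsilon_A$ by Lemma \ref{L_mom}. In view of \eqref{dom}, $\bE_yV(y_T)=\cG\cB V(y)\le C\epsilon_0$. The two functions on the left-hand sides in \eqref{dom} belong to $\cM$, so \eqref{ui} follows from \eqref{locbound}.
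\end{proof}

\begin{lemma}\label{L_entrance}
Under Hypothesis B3, the $\bP_y$-law of $y_T$ converges weakly, as $y\to\infty$, to a probability measure $\nu$ on $[0,\infty)$ with $\nu(V)<\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{L_ui} these laws are tight, and every limit point integrates the continuous function $\bar V\ge V$. So it suffices to show that $\varphi(y):=\bE_yf(y_T)$ has a limit at infinity for every continuous nondecreasing $f$ with values in $[0,1]$. We have $\varphi=\sum_n\cP^n\cB f\in\Gamma$. The terms of this series are continuous and its remainders are bounded by $u_n$, so $\varphi$ is continuous on $[0,\infty)$. We extend it by zero to $(-\infty,0)$.

1) Suppose that $\bE S_\tau<\infty$. The law of $S_\tau$ is non-arithmetic, by B1 and the Wiener--Hopf factorization. Fix $d,A>0$. By the renewal theorem \cite[Chapter XI]{Fe71}, the overshoot $O_y:=2A-z_{\sigma_{2A}}$ converges in law, as $y\to\infty$, to a variable $O$ with density $\bP(S_\tau>x)/\bE S_\tau$, $x>0$. If $O_y\le A$, then $\sigma_{2A}<\sigma_A$. Thus, outside an event of probability at most $R_y:=\theta(A,d)+\bP(O_y>A)$, we have $T>\sigma_{2A}$ and $0\le y_{\sigma_{2A}}-(2A-O_y)\le d$. The strong Markov property and \eqref{onesided} give
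\[
e^{-d}\,\bE\varphi(2A-O_y)-R_y\le\varphi(y)\le e^d\,\bE\varphi(2A+d-O_y)+R_y .
\]
Let $\varrho(d)$ be the total variation distance between the laws of $O$ and $O-d$. As $O$ has a density and $\varphi$ has at most one discontinuity, we obtain
\[
\limsup_{y\to\infty}\varphi(y)-\liminf_{y\to\infty}\varphi(y)\le e^d-e^{-d}+\varrho(d)+2\theta(A,d)+2\bP(O>A).
\]
The right-hand side vanishes when we let $A\to\infty$ and then $d\to0$.

2) Suppose that $\bE S_\tau=\infty$, so that B3(b) holds. The conditional law of $\Phi(w)$ given $X=x$ then converges weakly to a probability measure $\vartheta$ on $[0,\infty)$ as $\min(w,x-w)\to\infty$. Put
\[
\chi(w,x):=\bE[\varphi(\Phi(w))\,|\,X=x],\qquad\chi_A:=\sup_{\min(w,x-w)\ge A}|\chi(w,x)-\vartheta(\varphi)| .
\]
Then $\chi_A\to0$ as $A\to\infty$. Fix $A>0$ and write $\sigma=\sigma_A$. The event $\{\sigma=k\}$ depends on $X_1,\ldots,X_k$ only, so
\[
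\bE_y\varphi(y_\sigma)=\bE_y\chi(y_{\sigma-1},X_\sigma).
\]
By the strong Markov property this differs from $\varphi(y)$ by at most $\bP_y(T\le\sigma)\le\theta(A,1)$.

We always have $y_{\sigma-1}\ge A$. Outside an event of probability at most $\theta(A,1)$ we also have $y_{\sigma-1}\le z_{\sigma-1}+1$, and hence $X_\sigma-y_{\sigma-1}\ge-z_\sigma-1$. By the renewal theorem with infinite mean, $z_\sigma\to-\infty$ in probability as $y\to\infty$. Consequently,
\[
\limsup_{y\to\infty}|\varphi(y)-\vartheta(\varphi)|\le2\theta(A,1)+\chi_A ,
\]
and it remains to let $A\to\infty$.
\end{proof}

Let $\cC$ be the space of continuous functions $f$ on $[0,\infty)$ such that $f/V$ is bounded. We write $f_k\Rightarrow f$ if $f_k,f\in\cC$, $f_k\to f$ locally uniformly, and $\sup_k\|f_k/V\|<\infty$. For example, $u_n/p_n\Rightarrow H$ by Lemma \ref{L_tail}. If $f_k\Rightarrow f$, then $\pi(f_k)\to\pi(f)$ and $\nu(f_k)\to\nu(f)$ by dominated convergence.

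\begin{lemma}\label{L_oper}
Let Hypothesis B3 hold and let $f_k\Rightarrow f$. Then $Q_Nf_k\Rightarrow Q_Nf$ for every fixed $N$. If $n_k\to\infty$, then
\[
Q_{n_k}f_k/b_{n_k}\Rightarrow\rho\,\nu(f)H .
\]
\end{lemma}

\begin{proof}
By \eqref{ui} with $A=0$, we have $Q_nV\le Cb_nV$. Together with Lemma \ref{L_affine} and dominated convergence, this shows that $Q_n$ maps $\cC$ into $\cC$, and it gives the required uniform bounds. For all $\eta,A>0$ and large $k$ we have $|f_k-f|\le\eta+CV1_{[A,\infty)}$. So \eqref{ui} gives
\[
Q_n|f_k-f|\le C(\eta+\epsilon_A)b_nV\qquad\text{for all }n .
\]
This proves the first claim and reduces the second to the case $f_k\equiv f$.

If $f$ is bounded, continuous, nonnegative and nondecreasing, then $\cB f\in\cM$, and $\cG\cB f(y)=\bE_yf(y_T)\to\nu(f)$ by Lemma \ref{L_entrance}. The claim is then \eqref{loclim}. By linearity it holds for continuous piecewise linear functions which are constant on some $[A,\infty)$. Given $f\in\cC$ and $\eta,A>0$, there is such a function $g$ with $|f-g|\le\eta+CV1_{[A,\infty)}$, where $C$ depends on $f$ only. Thus
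\[
Q_n|f-g|\le C(\eta+\epsilon_A)b_nV,\qquad\nu(|f-g|)\le\eta+C\nu(V1_{[A,\infty)}),
\]
and we conclude by letting $\eta\to0$ and $A\to\infty$.
\end{proof}

\begin{proof}[Proof of point 1) of Theorem \ref{T_main}]
By Lemmas \ref{L_repr} and \ref{L_oper},
\[
\frac{\bP(\cA_i(n))}{b_n}=\frac{\pi(Q_{n-i}u_i)}{b_n}\to\rho\,\pi(H)\,\nu(u_i)=:w_i<\infty .
\]
For $i=0$ we have $u_0\equiv1$, and the convergence to $w_0=\rho\,\pi(H)$ follows from \eqref{Tlocal} without Hypothesis B3. Positivity of $w_i$ follows from \eqref{order}, which is proved in Section \ref{sec_bounds}.
\end{proof}

\section{The case $\min(i,n-i)\to\infty$}\label{sec_mid}

In this section Hypothesis B3 holds. We put
\[
K_0:=\pi(H),\qquad K_1:=\rho\,\nu(H),\qquad K:=K_0K_1 .
\]
These constants are finite, and their positivity follows from \eqref{order}.

\begin{proof}[Proof of point 3) of Theorem \ref{T_main}]
Take any sequence of pairs $(i,n)$ with $\min(i,n-i)\to\infty$. Since $u_i/p_i\Rightarrow H$, Lemma \ref{L_oper} gives
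\[
\frac{\bP(\cA_i(n))}{p_i\,b_{n-i}}=\pi\Big(\frac{Q_{n-i}}{b_{n-i}}\,\frac{u_i}{p_i}\Big)\to\pi(K_1H)=K .
\]
In the same way, $w_i/p_i=\rho\,\pi(H)\,\nu(u_i/p_i)\to K$ and $r_N/b_N=\pi(Q_NH/b_N)\to K$.
\end{proof}

\begin{proof}[Proof of the convergence in Theorem \ref{T_several}]
By Lemma \ref{L_repr}, the ratio \eqref{ratio} equals
\begin{equation}\label{compose}
\pi\Big(\frac{Q_{g_\ell}}{b_{g_\ell}}\cdots\frac{Q_{g_1}}{b_{g_1}}\,\frac{u_{g_0}}{p_{g_0}}\Big).
\end{equation}
The function $u_{g_0}/p_{g_0}$ is either fixed or converges to $H$ in the sense of $\Rightarrow$. By Lemma \ref{L_oper}, each of the $\ell$ operators preserves this type of convergence, whether its index is fixed or tends to infinity. Hence \eqref{compose} converges. If all indices tend to infinity, each operator multiplies the limit, a multiple of $H$, by $K_1$. The limit of \eqref{compose} is then $K_0K_1^\ell$.
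\end{proof}

\section{Uniform estimates}\label{sec_bounds}

Hypothesis B3 is not used in this section. We prove the bounds on the ratio \eqref{ratio}; the case $\ell=1$ is \eqref{order}.

\begin{proof}[Proof of the bounds in Theorems \ref{T_main} and \ref{T_several}]
The upper bound follows from \eqref{compose} and the estimates $u_n\le Cp_nV$, $Q_nV\le Cb_nV$ and $\pi(V)<\infty$.

For the lower bound, use B2 to choose $y_*>0$ such that $\bP(I\ge1,\Phi(0)\ge y_*)>0$. For $\lambda\in\N_0$ put $e_\lambda(y):=e^{-\lambda y}$ and $f_\lambda:=e_\lambda1_{[y_*,\infty)}$. Since $H(y_*)>0$, we have $u_n(y_*)>0$ for all $n$, and $u_n\ge C^{-1}p_nf_0$. Also $\pi(f_\ell)>0$. In view of \eqref{compose}, it is therefore enough to prove that
\begin{equation}\label{lower}
Q_nf_\lambda\ge C^{-1}b_nf_{\lambda+1},\qquad n\ge1,
\end{equation}
where $C$ may depend on $\lambda$.

We have $1-G(1-e^{-y})\ge e^{-y}(1-G(0))$ and $\Phi(0)\le\Phi(y)\le\Phi(0)+y$. Hence $\cB f_\lambda\ge C^{-1}e_{\lambda+1}$. By \eqref{mono}, raising the initial state from $y_*$ to $y$ raises every $y_k$ by an amount between $0$ and $y-y_*$. In particular, it does not decrease the conditional probability that there are no marks. So, for $y\ge y_*$,
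\[
Q_nf_\lambda(y)\ge C^{-1}\cP^{n-1}e_{\lambda+1}(y)\ge C^{-1}e^{-(\lambda+1)y}\,\cP^{n-1}e_{\lambda+1}(y_*).
\]
The last factor is positive for each $n$, because $u_{n-1}(y_*)>0$. By \eqref{Tlocal} and \eqref{ui}, for every $A$,
\[
\cP^{n-1}e_{\lambda+1}(y_*)\ge e^{-(\lambda+1)A}\,\bP_{y_*}(T=n,\ y_{n-1}<A)
\ge e^{-(\lambda+1)A}\big(\rho H(y_*)-C\epsilon_A+o(1)\big)b_n .
\]
Taking $A$ large proves \eqref{lower}. This completes the proofs of Theorems \ref{T_main} and \ref{T_several}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C_age}]
The probability that exactly one clan is nonempty equals $\sum_{N=1}^n\bP(\cA_{n-N}(n))$. By \eqref{order}, the terms with $N\le n/2$ are at most $Cp_nb_N$, and $\sum_Nb_N<\infty$. The other terms add up to at most
\[
Cb_n\sum_{i\le n/2}p_i\le Cp_n^2=o(p_n).
\]
All the claims now follow from point 2) of Theorem \ref{T_main} and dominated convergence.
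\end{proof}

\end{document}
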